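# On the silting-discreteness of dg algebras and their subcategories of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give criteria for silting-discreteness which involve only algebras with one or two simple modules and need no geometric model. For an algebra of finite global dimension, or a smooth proper connective dg algebra, silting-discreteness is equivalent to the following condition: among silting complexes of bounded length, the endomorphism algebras of pairs of summands have a bounded number of support $\tau$-tilting modules. For an arbitrary finite-dimensional algebra, one adds a bound on certain local algebras. The main step is a theorem on the $g$-vector fan. In rank at least three, silting-discreteness of the subcategories of corank one forces every rational weight to lie in the fan.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Walls and $E$-finiteness. 4. Silting-discreteness via pairs of summands. 5. A criterion in rank at most two.

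## 1. Introduction

Silting objects control the $t$-structures and derived equivalences of an algebra. Two finiteness conditions on them have been studied intensively: $\tau$-tilting finiteness [AIR, DIJ] and the stronger notion of silting-discreteness [Ai]. The general test for the latter, due to Aihara and Mizuno [AM], asks that the endomorphism algebra of every silting object be $\tau$-tilting finite. This test is hard to use, because these algebras have as many simple modules as the original one and need not belong to any tractable class.

Complete answers are known for special classes, such as graded gentle algebras [CJSW] and graded path algebras [Fu]. In the work of Chang, Jin, Schroll and Wang [CJSW], every failure of silting-discreteness is detected by two arcs on a surface, that is, by two summands of a silting object. Similarly, Fomin and Zelevinsky [FZ] detect the finite type of a cluster algebra on the rank two parts of its seeds. This suggests a general question: is silting-discreteness decided in rank two?

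Let $A$ be a connective dg algebra whose cohomology is finite-dimensional in each degree, for example any finite-dimensional algebra. Aihara and Honma [AH] showed that silting-discreteness passes from $\operatorname{per}(A)$ to the thick subcategories generated by summands of silting objects. Our first result goes in the opposite direction. A finite-dimensional algebra is *$E$-finite* if its $g$-vector fan contains all rational points.

**Theorem 1.1** (Theorem 3.3). *Let $T$ be a silting object of $\operatorname{per}(A)$ with $r\ge3$ indecomposable summands. Suppose that $\operatorname{thick}(X)$ is silting-discrete for every presilting object $X\in\operatorname{add}T*\operatorname{add}T[1]$ with $r-1$ indecomposable summands. Then every wall of $\operatorname{End}(T)$ lies in the $g$-vector fan, and $\operatorname{End}(T)$ is $E$-finite.*

A *pair algebra* of $A$ is an algebra $\operatorname{End}(U\oplus V)$, where $U$ and $V$ are non-isomorphic indecomposable summands of a silting object. Demonet's conjecture [De, Question 3.49] predicts that $E$-finite algebras are $\tau$-tilting finite; see [MP2] for its current status. Theorem 1.1 leads to the following criterion.

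**Theorem 1.2** (Theorem 4.2 and Corollary 4.3). *The category $\operatorname{per}(A)$ is silting-discrete if and only if*

1. *every pair algebra of $A$ is $\tau$-tilting finite, and*
2. *for each $d$, the number $\dim\operatorname{End}(T)$ is bounded on the interval $[A,A[d]]$ of silting objects.*

*If Demonet's conjecture holds, then (1) alone is sufficient.*

Our main result replaces (2) by conditions in rank one and two. For $d\ge0$, let $T$ run through $[A,A[d]]$ and define:

- $\kappa(d)$, the supremum of the number of support $\tau$-tilting modules over the pair algebras coming from $T$;
- $\rho(d)$, the supremum of the dimensions of the local algebras $\operatorname{End}(T)/\langle1-e\rangle$, where $e$ is a primitive idempotent.

**Theorem 1.3** (Theorems 5.3 and 5.5).

1. *The category $\operatorname{per}(A)$ is silting-discrete if and only if $\kappa(d)$ and $\rho(d)$ are finite for all $d$.*
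2. *Let $A$ be a finite-dimensional algebra of finite global dimension, or a homologically smooth and proper connective dg algebra. Then $\operatorname{per}(A)$ is silting-discrete if and only if $\kappa(d)$ is finite for all $d$.*

Theorem 1.3 is unconditional and places no restriction on representation type. For instance, if an algebra of finite global dimension is $\tau$-tilting infinite, then its silting complexes of some bounded length yield algebras with two simple modules and arbitrarily many support $\tau$-tilting modules. We do not prove Demonet's conjecture. Accordingly, we do not show in general that condition (1) of Theorem 1.2 suffices without some uniform bound.

To prove Theorem 1.1, we take a module of least dimension whose wall leaves the fan. The boundary of a wall lies on walls of smaller modules, as in Asai's work [As], so this wall also meets the fan. Its top-dimensional cones are then silting objects of a single subcategory of corank one, and a connectedness argument finishes the proof. The passage from $E$-finiteness to $\tau$-tilting finiteness uses the $\tau$-convergence criterion of Mousavand and Paquette [MP1]. For Theorem 1.3, we bound the dimension of an algebra with two simple modules and propagate the bound by silting reduction.

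Section 2 collects the results that we quote. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3, respectively.

## 2. Preliminaries

The field $\Bbbk$ is algebraically closed. Modules over finite-dimensional algebras are finite-dimensional right modules. Silting objects are taken to be basic. We write $|X|$ for the number of non-isomorphic indecomposable summands of $X$, and $[U]$ for the ideal of morphisms factoring through $\operatorname{add}U$.

### 2.1. $\tau$-tilting finiteness and the $g$-vector fan

Let $B$ be a finite-dimensional algebra and put $K_{\mathbb R}=K_0(\operatorname{proj}B)\otimes\mathbb R$. An element $\theta\in K_{\mathbb R}$ is regarded as an additive function on modules. The class $g(U)$ of a two-term complex $U=(U^{-1}\to U^0)$ of projectives satisfies
$$g(U)(M)=\dim\operatorname{Hom}(U,M)-\dim\operatorname{Hom}(U,M[1]),$$
and $\operatorname{Hom}(U,M)=\operatorname{Hom}_B(H^0U,M)$.

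A module $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta(N)\le0$ for all submodules $N$. It is *$\theta$-stable* if moreover $M\neq0$ and $\theta(N)<0$ for $0\ne N\subsetneq M$. Stable modules are bricks. The *wall* of a nonzero module $M$ is the closed convex cone
$$D(M)=\{\theta\in K_{\mathbb R}\mid M\text{ is }\theta\text{-semistable}\}.$$

For a two-term presilting complex $U$, let $C(U)$ be the cone spanned by the classes of its indecomposable summands, and let $C^+(U)$ be its relative interior. Put
$$U^\perp=\{M\in\operatorname{mod}B\mid\operatorname{Hom}(U,M)=0=\operatorname{Hom}(U,M[1])\}.$$
Let $\Sigma(B)$ be the union of the cones $C(U)$. Thus $B$ is $E$-finite if $\Sigma(B)$ contains every rational point.

**Proposition 2.1.** *Let $U$ be a two-term presilting complex over $B$.*

1. [AIR, DIJ] *The cones $C(U)$ form a fan, and the classes of the summands of a two-term silting complex form a basis of $K_0(\operatorname{proj}B)$. The two terms of a minimal representative of $U$ have no common summand. We have $\operatorname{Hom}(U,N[1])=0$ for $N\in\operatorname{Fac}H^0U$.*
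2. [DIJ, DIRRT] *The algebra $B$ is $\tau$-tilting finite if and only if the fan is finite. In that case $\Sigma(B)=K_{\mathbb R}$, and the maximal cones correspond bijectively to the support $\tau$-tilting modules and to the torsion classes. Moreover, each $eBe$ is then $\tau$-tilting finite, and a factor algebra of $B$ has at most as many support $\tau$-tilting modules as $B$.*
3. [BST, Yu] *For $\theta\in C^+(U)$, the $\theta$-semistable modules are those in $U^\perp$.*
4. [As, Theorem 1.4] *A rational point which lies on no wall belongs to $\Sigma(B)$.*

We also use $\tau$-tilting reduction.

**Proposition 2.2** ([Ja], [DIRRT], [As, Section 4]). *Let $U\oplus V$ be the Bongartz completion of a basic two-term presilting complex $U$, and put $B_U=\operatorname{End}_B(H^0V)/[H^0U]$.*

1. *We have $U^\perp\subset\operatorname{Fac}H^0(U\oplus V)$, and $\operatorname{Hom}_B(H^0V,-)$ is an exact equivalence $U^\perp\to\operatorname{mod}B_U$.*
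2. *There is a linear surjection $\pi:K_{\mathbb R}\to K_0(\operatorname{proj}B_U)\otimes\mathbb R$ whose kernel is spanned by $C(U)$. It induces a bijection from the cones containing $C(U)$ to the cones of $B_U$.*
3. *If $|V|=1$, then $U$ has exactly two completions. Their torsion classes $\mathcal X\supset\mathcal X'$ form a covering relation, and $U^\perp$ is the intersection of $\mathcal X$ with the torsion-free class of $\mathcal X'$. If $B$ is $\tau$-tilting finite, every covering relation of torsion classes arises in this way.*

### 2.2. Silting-discreteness

Let $\mathcal T$ be a Hom-finite Krull–Schmidt triangulated category with a silting object. Silting objects are ordered by $P\ge Q$ if $\operatorname{Hom}(P,Q[i])=0$ for all $i>0$. We write $[P,Q]$ for the set of silting objects $T$ with $P\ge T\ge Q$. The category is *silting-discrete* if all these sets are finite. A *partial silting object* is a summand of a silting object.

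Let $R$ be presilting and $B=\operatorname{End}(R)$. An object $X\in\operatorname{add}R*\operatorname{add}R[1]$ is the cone of a morphism in $\operatorname{add}R$. Applying $\operatorname{Hom}(R,-)$ to that morphism gives a two-term complex $\overline X$ over $B$ with $H^0\overline X=\operatorname{Hom}(R,X)$.

**Proposition 2.3.**

1. [IJY] *The functor $\operatorname{Hom}(R,-)$ is full on $\operatorname{add}R*\operatorname{add}R[1]$. The assignment $X\mapsto\overline X$ is a bijection, compatible with direct sums, from the presilting objects in this subcategory to the two-term presilting complexes over $B$.*
2. [IJY] *If $R$ is a summand of a silting object $T$, then every presilting object in $\operatorname{add}R*\operatorname{add}R[1]$ is a summand of an element of $[T,T[1]]$.*
3. [AM, Theorem 2.4] *The category $\mathcal T$ is silting-discrete if and only if $\operatorname{End}(T)$ is $\tau$-tilting finite for all silting objects $T$. It is enough to check this for the iterated irreducible left mutations of one silting object.*
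4. [IY, Section 3] *Let $T=U\oplus V$ be silting. The quotient $\mathcal T'=\mathcal T/\operatorname{thick}(U)$ is Hom-finite and Krull–Schmidt. The quotient functor induces an isomorphism from the poset of silting objects containing $U$ to the poset of silting objects of $\mathcal T'$, and $\operatorname{End}_{\mathcal T'}(V)=\operatorname{End}_{\mathcal T}(T)/[U]$. The object $V[1]$ of $\mathcal T'$ corresponds to the left mutation of $T$ at $V$.*

Any left mutation of $T$ lies in $[T,T[1]]$ by [AI]. Hence, in (4), the elements of $[V,V[1]]$ lift to elements of $[T,T[1]]$.

From now on, $A$ is a dg algebra with $H^i(A)=0$ for $i>0$ and $\dim H^i(A)<\infty$ for all $i$. We put $\mathcal T=\operatorname{per}(A)$ and $n=|A|$. For a presilting object $U$, the category $\operatorname{thick}(U)\simeq\operatorname{per}(\mathbf R\!\operatorname{End}(U))$ is again of this form.

Each silting object $T$ defines a $t$-structure on the derived category $\mathcal D(A)$. Its heart consists of the objects $M$ with $\operatorname{Hom}(T,M[i])=0$ for $i\ne0$, and $\operatorname{Hom}(T,-)$ identifies the heart with the category of all $\operatorname{End}(T)$-modules [AI, Section 4]. For $M$ in the heart and $X\in\operatorname{add}T*\operatorname{add}T[1]$, the long exact sequences give
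$$\operatorname{Hom}_{\mathcal D(A)}(X,M[i])\cong\operatorname{Hom}(\overline X,M[i])\qquad(i\in\mathbb Z).\tag{2.1}$$

## 3. Walls and $E$-finiteness

In this section we prove Theorem 1.1. We begin with the local structure of the fan.

**Lemma 3.1.** *Let $U$ be a basic two-term presilting complex over $B$ such that $B_U$ is $\tau$-tilting finite. Then only finitely many cones contain $C(U)$, and their union is a neighbourhood of every $\xi\in C^+(U)$.*

*Proof.* Finiteness follows from Proposition 2.2(2). Let $v\in K_{\mathbb R}$. Since the fan of $B_U$ is complete, $\pi(v)$ lies in $\pi(C(U\oplus U'))$ for some completion $U\oplus U'$. Hence $v=u+u'$, with $u$ in the span of $C(U)$ and $u'\in C(U')$.

For each of the finitely many completions, $u$ depends linearly on $v$. So $\xi+u\in C(U)$ whenever $v$ is small enough, and then $\xi+v\in C(U\oplus U')$. $\square$

The next lemma shows that all top-dimensional cones on a wall come from one thick subcategory.

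**Lemma 3.2.** *Let $T\in\mathcal T$ be silting, $r=|T|$ and $B=\operatorname{End}(T)$. Let $X,X'\in\operatorname{add}T*\operatorname{add}T[1]$ be basic presilting objects with $|X|=|X'|=r-1$. If some brick $S$ lies in both $\overline X^{\perp}$ and $\overline{X'}^{\perp}$, then $\operatorname{thick}(X)=\operatorname{thick}(X')$.*

*Proof.* Regard $S$ as an object of the heart of $T$. Let $T_1=X\oplus Z$ be the silting object corresponding to the Bongartz completion of $\overline X$. By Propositions 2.2(1) and 2.1(1), together with (2.1), we have $\operatorname{Hom}(T_1,S[i])=0$ for $i\neq0$ and $\operatorname{Hom}(X,S)=0$.

Thus $S$ also lies in the heart of $T_1$, where it is a module over the local algebra $\operatorname{End}(T_1)/[X]$. A brick over a local algebra is simple, since any nonzero module admits a nonzero map from its top to its socle. Therefore $S$ is the simple $\operatorname{End}(T_1)$-module attached to $Z$.

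We claim that every $Y\in\mathcal T$ with $\operatorname{Hom}(Y,S[i])=0$ for all $i$ belongs to $\operatorname{thick}(X)$. After a shift, we may assume that
$$Y\in\operatorname{add}T_1*\operatorname{add}T_1[1]*\cdots*\operatorname{add}T_1[b].$$
We use induction on $b$. Complete a minimal right $\operatorname{add}T_1$-approximation to a triangle
$$P\to Y\to Y'\to P[1].$$
Then $Y'\in\operatorname{add}T_1[1]*\cdots*\operatorname{add}T_1[b]$, and $Y'=0$ if $b=0$; see [AI, Proposition 2.23].

The map $\operatorname{Hom}(T_1,P)\to\operatorname{Hom}(T_1,Y)$ is a projective cover. Since $Y$ lies in the aisle of $T_1$, we have
$$\operatorname{Hom}_{\operatorname{End}(T_1)}(\operatorname{Hom}(T_1,Y),S)=\operatorname{Hom}(Y,S)=0.$$
So $Z$ is not a summand of $P$, that is, $P\in\operatorname{add}X$. It follows that $\operatorname{Hom}(Y',S[i])=0$ for all $i$. By induction $Y'\in\operatorname{thick}(X)$, and the claim follows.

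By (2.1), the claim applies to $X'$. Exchanging $X$ and $X'$ completes the proof. $\square$

**Theorem 3.3.** *Let $T\in\mathcal T$ be silting with $r=|T|\ge3$, and let $B=\operatorname{End}(T)$. Suppose that $\operatorname{thick}(X)$ is silting-discrete for every presilting $X\in\operatorname{add}T*\operatorname{add}T[1]$ with $|X|=r-1$. Then $D(M)\subset\Sigma(B)$ for every nonzero $B$-module $M$, and $B$ is $E$-finite.*

*Proof.* By Proposition 2.1(4), the second assertion follows from the first.

*Step 1: the fan is locally finite away from the origin.* Let $U\ne0$ be a basic two-term presilting complex with Bongartz completion $U\oplus V$. Since $|V|\le r-1$, the complex $V$ is a summand of $\overline X$ for some $X$ as in the hypothesis. The algebra $\operatorname{End}(X)$ is $\tau$-tilting finite. By Proposition 2.3(1), $B_U$ is a factor of an idempotent subalgebra of $\operatorname{End}(X)$, so it is $\tau$-tilting finite too.

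By Lemma 3.1, every nonzero point of $\Sigma(B)$ therefore has a neighbourhood in $K_{\mathbb R}$ covered by finitely many cones. In particular, $\Sigma(B)\setminus\{0\}$ is open.

*Step 2: a smallest offending wall meets the fan.* Suppose that some wall is not contained in $\Sigma(B)$. Choose a nonzero module $S$ of least dimension with $D(S)\not\subset\Sigma(B)$, and take $\theta\in D(S)\setminus\Sigma(B)$.

If $\xi\in D(S)$ and $S$ is not $\xi$-stable, then some nonzero proper submodule of $S$ is $\xi$-semistable. By minimality, such a point $\xi$ lies in $\Sigma(B)$. Hence $S$ is $\theta$-stable. So $S$ is a brick, and $D(S)$ contains a neighbourhood of $\theta$ in the hyperplane $H=\{\xi\mid\xi(S)=0\}$. In particular $\dim D(S)=r-1\ge2$.

We claim that
$$\Omega=(D(S)\cap\Sigma(B))\setminus\{0\}$$
is nonempty. If $S$ is simple, $\Omega$ contains the class of the projective cover of any other simple module. If $S$ is not simple, then $-\theta\notin D(S)$. As $H\setminus\{0\}$ is connected, the boundary of $D(S)$ in $H$ contains a point $\xi\neq0$. Stability is an open condition in $H$, so $S$ is not $\xi$-stable, and hence $\xi\in\Omega$.

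*Step 3: $\Omega$ is open and closed in $D(S)\setminus\{0\}$.* It is open by Step 1.

By Proposition 2.1(3), if $D(S)$ meets $C^+(U)$ then it contains $C(U)$. Together with Step 1, this shows that each $\xi\in\Omega$ has a neighbourhood in $D(S)$ covered by finitely many cones contained in $D(S)$. Those of dimension less than $r-1$ are nowhere dense in $D(S)$. Hence $\xi$ lies in one of dimension $r-1$.

It remains to see that only finitely many cones of dimension $r-1$ lie in $D(S)$. Fix one of them, $C(\overline X)$, and let $C(\overline{X'})$ be any other. By Proposition 2.1(3) and Lemma 3.2, $X'$ is a silting object of $\operatorname{thick}(X)$. Both objects lie in $\operatorname{add}T*\operatorname{add}T[1]$, so
$$\operatorname{Hom}(X,X'[i])=0=\operatorname{Hom}(X',X[i])\qquad(i\ge2).$$
In other words, $X[-1]\ge X'\ge X[1]$ in $\operatorname{thick}(X)$. This interval is finite by hypothesis. Thus $\Omega\cup\{0\}$ is a finite union of closed cones.

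Finally, a convex cone of dimension at least two stays connected when the origin is removed. So $\Omega=D(S)\setminus\{0\}$, which contradicts the choice of $\theta$. $\square$

The assumption $r\ge3$ is needed: the Kronecker algebra satisfies the other hypothesis and is not $E$-finite.

**Remark 3.4.** Step 3 uses subcategories, whereas Step 1 only needs the reductions $B_U$. Reductions alone do not suffice. Let $\Pi$ be the completed preprojective algebra of type $\widetilde{\mathbb A}_2$, let $\mathfrak m$ be the maximal ideal of its centre, and put $B=\Pi/\mathfrak m\Pi$. By [KM] and [Ki], the maximal cones of $B$ are the affine Weyl chambers in two opposite half-spaces. Each ray lies in six of them, so $B_U$ is $\tau$-tilting finite for all $U\ne0$. However, the nonzero rational points of the plane separating the half-spaces are not in $\Sigma(B)$.

## 4. Silting-discreteness via pairs of summands

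The following proposition is a special case of the $\tau$-convergence criterion of Mousavand and Paquette; see [MP1] and the introduction of [MP2]. We include a short proof, based on Fei's tropical description of Hom-spaces [Fe].

**Proposition 4.1.** *Let $B$ be $E$-finite. If $\dim\operatorname{End}_B(M)$ is bounded on the indecomposable $\tau$-rigid modules $M$, then $B$ is $\tau$-tilting finite.*

*Proof.* Let $S_i$ be the simple modules and $I_i$ their injective envelopes. For $\theta\in K_{\mathbb R}$, put
$$h_i(\theta)=\max_{N\subset I_i}\theta(N),\qquad q(\theta)=\sum_i\theta(S_i)\,h_i(\theta).$$
The function $q$ is continuous and homogeneous of degree two. There is a finite complete rational fan on each of whose cones $q$ is a rational quadratic form.

Let $U$ be two-term presilting and $\theta=g(U)$. For a submodule $N\subset M$ we have
$$\theta(N)\le\dim\operatorname{Hom}(U,N)\le\dim\operatorname{Hom}(U,M).$$
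By Proposition 2.1(1), both inequalities are equalities when $N$ is the trace of $H^0U$ in $M$. Hence $h_i(\theta)$ is the multiplicity of $S_i$ in $H^0U$, and
$$q(\theta)=\theta(H^0U)=\dim\operatorname{End}_B(H^0U).\tag{4.1}$$
Since $B$ is $E$-finite, it follows that $q\ge0$ everywhere, and that every rational zero of $q$ lies in the negative orthant $C(B[1])$.

The same holds for a real zero $\theta$. Indeed, let $\sigma$ be the cone of the auxiliary fan containing $\theta$ in its relative interior, and let $q_\sigma$ be the corresponding quadratic form on the span of $\sigma$. Then $\theta$ is a local minimum of $q_\sigma$, so it lies in the radical of $q_\sigma$. This radical is a rational subspace. Thus $\theta$ is a limit of rational zeros of $q$.

Now suppose that there are infinitely many indecomposable $\tau$-rigid modules, with minimal projective presentations $U_j$. Their classes are distinct, so their $\ell^1$-norms tend to infinity. By (4.1), any limit point $\theta$ of $g(U_j)/\|g(U_j)\|$ satisfies $q(\theta)=0$. So $\theta$ has no positive coordinate.

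On the other hand, $U_j^{-1}$ is the projective cover of a submodule of $U_j^0$. It therefore has at most $\dim U_j^0$ indecomposable summands, counted with multiplicity. The two terms have no common summand, so the positive coordinates of $g(U_j)$ add up to at least $\|g(U_j)\|/(1+\dim B)$. This is a contradiction. $\square$

**Theorem 4.2.** *Suppose that all pair algebras of $A$ are $\tau$-tilting finite and that $\operatorname{per}(A)$ is not silting-discrete. Then:*

1. *there is a partial silting object $U$ such that $\operatorname{End}(U)$ is $E$-finite and $\tau$-tilting infinite;*
2. *for some $d$, the number $\dim\operatorname{End}(T)$ is unbounded on $[A,A[d]]$.*

*Proof.* (1) By Proposition 2.3(3), some partial silting object $U$ has a $\tau$-tilting infinite endomorphism algebra. Choose one with $r=|U|$ minimal. Local algebras and pair algebras are $\tau$-tilting finite, so $r\ge3$.

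Let $X\in\operatorname{add}U*\operatorname{add}U[1]$ be basic presilting with $|X|=r-1$. By Proposition 2.3(2), $X$ is partial silting in $\mathcal T$. The same proposition, applied repeatedly, shows that every iterated irreducible left mutation of $X$ inside $\operatorname{thick}(X)$ is partial silting in $\mathcal T$. These objects have $r-1$ summands, so their endomorphism algebras are $\tau$-tilting finite by the choice of $r$. Hence $\operatorname{thick}(X)$ is silting-discrete by Proposition 2.3(3).

Theorem 3.3, applied to the silting object $U$ of $\operatorname{thick}(U)$, now shows that $\operatorname{End}(U)$ is $E$-finite.

(2) By Proposition 4.1, the indecomposable $\tau$-rigid $\operatorname{End}(U)$-modules have endomorphism algebras of unbounded dimension. Let $T_0$ be a silting object containing $U$. By Proposition 2.3(1) and (2), each of these algebras is a factor of $\operatorname{End}(X)$ for a summand $X$ of some element of $[T_0,T_0[1]]$. A suitable shift of this interval is contained in some $[A,A[d]]$. $\square$

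**Corollary 4.3.** *The category $\operatorname{per}(A)$ is silting-discrete if and only if all pair algebras are $\tau$-tilting finite and $\dim\operatorname{End}(T)$ is bounded on each $[A,A[d]]$. The second condition can be omitted if Demonet's conjecture holds for the endomorphism algebras of the partial silting objects.*

*Proof.* If $\operatorname{per}(A)$ is silting-discrete, the intervals are finite, and the pair algebras are idempotent subalgebras of $\tau$-tilting finite algebras. The converse statements follow from Theorem 4.2. $\square$

**Example 4.4.** In the perfect derived category of a smooth and proper graded gentle algebra, the endomorphism algebra of a silting object is gentle; compare [CJSW, Section 4]. A finite-dimensional gentle algebra with $n$ vertices has at most $2n$ arrows. A nontrivial nonzero path is determined by its first and last arrows, so the dimension is at most $n+4n^2$.

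By Corollary 4.3, a failure of silting-discreteness is therefore always visible on two summands. This explains, independently of the topology of the surface, why the obstructions in [CJSW] can be found on two arcs.

## 5. A criterion in rank at most two

We now derive the dimension bound in Corollary 4.3 from the invariants $\kappa(d)$ and $\rho(d)$ of the introduction.

### 5.1. Algebras with two simple modules

For positive integers $K$ and $c$, put
$$f(K,c)=\bigl(1+(2c+2)\,c\,4^K\bigr)^K.$$

**Lemma 5.1.** *Let $C$ be a basic algebra with two simple modules and at most $K$ support $\tau$-tilting modules. Suppose that $\dim C_X\le c$ for every indecomposable two-term presilting complex $X$. Then $\dim C\le f(K,c)$.*

*Proof.* We first bound the quiver of $C$. The algebras $C/\langle e_1\rangle$ and $C/\langle e_2\rangle$ are the reductions at the shifted projectives, so each vertex carries at most $c$ loops. There is at most one arrow in each direction between the two vertices, because $C$ has no Kronecker factor algebra. So there are at most $a=2c+2$ arrows. An extension of modules is determined by the action of the arrows, and hence
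$$\dim\operatorname{Ext}^1_C(M,N)\le a\dim M\dim N.\tag{5.1}$$

Next we bound the simple objects of the categories $X^\perp$. The fan of $C$ is a complete unimodular fan in the plane with at most $K$ rays, including the four coordinate rays. In each quadrant, such a fan is obtained by repeatedly inserting the sum of two adjacent ray generators. Each insertion at most doubles the largest $\ell^1$-norm. Thus $\|g(X)\|\le\beta:=2^K$ for all indecomposable $X$.

Let $X\oplus Y$ be the Bongartz completion of $X$, and let $b$ be the unique simple object of $X^\perp$. By Proposition 2.2(1), we have $g(X)(b)=0$ and $g(Y)(b)=1$. Since $g(X),g(Y)$ is a basis of $\mathbb Z^2$, the coordinates of the dimension vector of $b$ are those of $g(X)$ up to order and sign. Hence $\dim b\le\beta$.

Now choose a maximal chain of torsion classes
$$\operatorname{mod}C=\mathcal X_0\supset\mathcal X_1\supset\dots\supset\mathcal X_m=0,\qquad m\le K.$$
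Let $t_j$ be the $\mathcal X_j$-torsion submodule of $C_C$, and put $Q_j=C/t_j$ and $Y_j=t_{j-1}/t_j$. We have $Q_0=0$, $Q_m=C$ and exact sequences
$$0\to Y_j\to Q_j\to Q_{j-1}\to0.$$
By Proposition 2.2(3), $Y_j$ lies in $X_j^\perp$ for some indecomposable $X_j$. Let $b_j$ be the simple object of this category. Since $Q_j$ is a quotient of $C$, the exact sequence and (5.1) give
$$\dim\operatorname{Hom}(Y_j,b_j)\le\dim\operatorname{Hom}(Q_j,b_j)+\dim\operatorname{Ext}^1(Q_{j-1},b_j)\le\beta\,(1+a\dim Q_{j-1}).$$

The left-hand side is the number of generators of the $C_{X_j}$-module corresponding to $Y_j$. Thus the length of $Y_j$ in $X_j^\perp$ is at most $c$ times this number, and
$$\dim Y_j\le c\beta^2(1+a\dim Q_{j-1}).$$
It follows that $1+\dim Q_j\le(1+ac\beta^2)(1+\dim Q_{j-1})$. Iterating this inequality proves the lemma. $\square$

### 5.2. The general criterion

For $1\le r\le n$, let $\delta_r(d)$ be the supremum of $\dim\operatorname{End}(T)/[U]$, taken over all $T\in[A,A[d]]$ and all summands $U$ of $T$ with $|U|=n-r$. Thus $\delta_1(d)=\rho(d)$, and $\delta_n(d)$ is the supremum of $\dim\operatorname{End}(T)$ on $[A,A[d]]$.

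The next proposition lowers the rank by one at the cost of lengthening the interval by one.

**Proposition 5.2.** *Let $2\le r\le n$. If $\kappa(d)$ and $\delta_{r-1}(d+1)$ are finite, then*
$$\delta_r(d)\le\binom r2\,f\bigl(\kappa(d),\delta_{r-1}(d+1)\bigr).$$

*Proof.* Let $T=U\oplus V\in[A,A[d]]$ with $|V|=r$, and put $\mathcal T'=\mathcal T/\operatorname{thick}(U)$. By Proposition 2.3(4), $V$ is silting in $\mathcal T'$ and $\operatorname{End}_{\mathcal T'}(V)=\operatorname{End}(T)/[U]$. It is enough to show that
$$\dim C\le f\bigl(\kappa(d),\delta_{r-1}(d+1)\bigr),\qquad C=\operatorname{End}_{\mathcal T'}(R),$$
for each summand $R$ of $V$ with $|R|=2$. We check the hypotheses of Lemma 5.1.

The algebra $C$ is a factor of the pair algebra $\operatorname{End}_{\mathcal T}(R)$. So it has at most $\kappa(d)$ support $\tau$-tilting modules.

Let $\overline X$ be an indecomposable two-term presilting complex over $C$, with Bongartz completion $\overline X\oplus\overline Y$. Let $X\oplus Y\in\operatorname{add}R*\operatorname{add}R[1]$ be the corresponding presilting object of $\mathcal T'$. By Proposition 2.3(2), it is a summand of some $V'\in[V,V[1]]$.

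The object $V'$ lifts to a silting object $T'\in[T,T[1]]$ of $\mathcal T$ containing $U$. In particular $T'\in[A,A[d+1]]$. If $\widetilde X$ is the summand of $T'$ lifting $X$, then
$$\operatorname{End}_{\mathcal T'}(V')/[X]=\operatorname{End}_{\mathcal T}(T')/[U\oplus\widetilde X].$$
This algebra has dimension at most $\delta_{r-1}(d+1)$. It contains $\operatorname{End}_{\mathcal T'}(Y)/[X]$ as an idempotent subalgebra, and the latter maps onto $C_{\overline X}$ by Proposition 2.3(1). Hence $\dim C_{\overline X}\le\delta_{r-1}(d+1)$, as required. $\square$

**Theorem 5.3.** *The category $\operatorname{per}(A)$ is silting-discrete if and only if $\kappa(d)$ and $\rho(d)$ are finite for all $d$.*

*Proof.* Suppose that $\operatorname{per}(A)$ is silting-discrete. Then $[A,A[d]]$ is finite and all pair algebras are $\tau$-tilting finite. So both suprema are finite.

Conversely, suppose that $\kappa(d)$ and $\rho(d)=\delta_1(d)$ are finite for all $d$. By Proposition 5.2 and induction on $r$, the number $\delta_r(d)$ is finite for all $r$ and $d$. Taking $r=n$ shows that $\dim\operatorname{End}(T)$ is bounded on each $[A,A[d]]$.

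Every silting object has a shift in one of these intervals, so all pair algebras are $\tau$-tilting finite. Corollary 4.3 now applies. $\square$

### 5.3. Finite global dimension

In the smooth and proper case, the condition on $\rho$ is automatic. The reason is Lenzing's trace argument for the no loop conjecture [Le].

**Lemma 5.4.** *If $\dim\mathrm{HH}_0(A)=n$, then $\rho(d)=1$ for all $d$.*

*Proof.* Let $T$ be silting and $\Gamma=\operatorname{End}(T)$. The dg algebra $\mathbf R\!\operatorname{End}(T)$ is connective and derived equivalent to $A$. By the derived invariance of Hochschild homology [Ke],
$$\Gamma/[\Gamma,\Gamma]=\mathrm{HH}_0(\mathbf R\!\operatorname{End}(T))\cong\mathrm{HH}_0(A),$$
where $[\Gamma,\Gamma]$ is the span of the commutators. So this space has dimension $n$.

Suppose that $\Gamma/\langle1-e\rangle\ne\Bbbk$ for a primitive idempotent $e$. Then the quiver of $\Gamma$ has a loop, and $\Gamma$ maps onto $\Bbbk^{n-1}\times\Bbbk[\varepsilon]/(\varepsilon^2)$. This algebra is commutative of dimension $n+1$, which is impossible. $\square$

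**Theorem 5.5.** *Let $A$ be a finite-dimensional algebra of finite global dimension, or a homologically smooth and proper connective dg algebra. Then $\operatorname{per}(A)$ is silting-discrete if and only if $\kappa(d)$ is finite for all $d$.*

*If moreover $\kappa(d)\le K$ for all $d$, then the dimensions of the endomorphism algebras of all silting objects are bounded by a number depending only on $n$ and $K$.*

*Proof.* We have $\mathrm{HH}_0(A)\cong\Bbbk^n$, by [Le] in the first case and by [RS, Theorem 4.6] in the second. The first assertion follows from Lemma 5.4 and Theorem 5.3.

For the second, put $c_1=1$ and $c_r=\binom r2f(K,c_{r-1})$. Proposition 5.2 gives $\delta_r(d)\le c_r$ for all $r$ and $d$. Hence $\dim\operatorname{End}(T)\le c_n$ for every silting object $T$. $\square$

**Remark 5.6.** Two questions are not settled here. The first is whether the condition on $\rho$ can be omitted from Theorem 5.3. The second is whether it suffices for each pair algebra to be $\tau$-tilting finite, with no uniform bound. By Theorem 4.2, a negative answer to either would give a counterexample to Demonet's conjecture.
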